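\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary~\ref{cor:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Separating Orbits by Taylor Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Duckworth and Slutsky proved that a free Borel action of \(\C^{d}\) with a polynomially convex
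  Borel toast embeds equivariantly into the space of entire functions.  We give a short proof whose
  only analytic tools are the Oka--Weil theorem and Cauchy's estimates.  Each region of the toast is
  marked by a small polynomial of high degree, and a point is then recovered from the Taylor
  coefficients of its entire function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Consider a free Borel action \(\C^{d} \acts X\) on a standard Borel space.  For a function
\(F : X \to \C\) and a point \(x \in X\), put \(F_{x}(z) = F(z \cdot x)\).  One calls \(F\) a
\emph{Borel entire function} if it is Borel and every \(F_{x}\) is entire.  It is \emph{separating}
if, in addition, \(F_{x} \ne F_{y}\) whenever \(x \ne y\).  The map \(x \mapsto F_{x}\) then embeds
the action into the translation action on the space of entire functions.  When the action preserves a
probability measure, a \emph{separating measurable entire function} is one that has these properties
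on an invariant Borel set of full measure.

Non-constant measurable entire functions were constructed by Weiss~\cite{weiss} for \(d = 1\) and by
Gl\"ucksam and Weiss~\cite{gw} for all \(d\).  Both constructions proceed by successive polynomial
approximation on nested compact pieces of orbits.  In Borel dynamics, such a system of pieces is known
as a toast (see~\cite{ssw} and Definition~\ref{def:toast} below).  Duckworth and
Slutsky~\cite[Thm.~4.3]{ds} recently showed that the function can be made separating.

This note gives a simpler proof of their theorem.

\begin{mainthm}
  If a free Borel action \(\C^{d} \acts X\) has a polynomially convex Borel toast, then it has a
  separating Borel entire function.
\end{mainthm}

Measure-preserving actions have such toasts almost everywhere, so we also
recover~\cite[Cor.~4.4]{ds}.

\begin{maincor}
  A separating measurable entire function exists for each free measure-preserving action of
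  \(\C^{d}\) on a standard probability space.
\end{maincor}

The proof in~\cite{ds} first uses hyperfinite subrelations to build a cross-section whose geometry
determines each point of \(X\).  It then makes this cross-section the critical set of \(F\), by means
of Forstneri\v{c}'s approximation theorem with prescribed critical points~\cite{forstneric}, and uses
lower bounds on gradients to keep new critical points from appearing in the limit.

Our argument needs none of these steps.  It rests on the fact that \(z^{N}/N!\) tends to zero locally
uniformly, while its last two non-zero derivatives are always \(z\) and \(1\).  We sort the regions
of the toast into countably many types, give each type its own exponent \(N\), and add
\(\sum_{j} z_{j}^{N}/N!\) to the polynomial that the usual construction places on regions of that
type.  The derivatives of \(F_{x}\) at the origin of order \(N\) then tell whether \(x\) lies in such
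a region, and those of order \(N-1\) tell where.

Perturbation by \(z^{N}/N!\) is the classical device behind MacLane's entire function with a dense
sequence of derivatives~\cite{maclane}.  Sorting regions by their configuration is done
in~\cite{ssw,ds}, and the idea of recording relative positions together with finitely many digits of
a Borel label is taken from the proof of~\cite[Lem.~2.1]{ds}.

Section~\ref{sec:toasts} defines toasts and the types of their regions.
Section~\ref{sec:separating} proves Theorem~\ref{thm:main}.  Section~\ref{sec:pmp}, which is needed
only for Corollary~\ref{cor:main}, contains a shortened version of the Gl\"ucksam--Weiss construction
of toasts.

\medskip\noindent\textbf{Use of AI tools.}  This note, including its proofs, was written by an AI
system.

\section{Polynomially Convex Borel Toasts}
\label{sec:toasts}

A compact set \(K \subseteq \C^{d}\) is \emph{polynomially convex} if for each \(z \notin K\) some
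polynomial \(p\) satisfies \(\abs{p(z)} > \sup_{K}\abs{p}\).  For points \(x, y\) in the same orbit
of a free action, \(\rho(x,y)\) denotes the vector with \(\rho(x,y) \cdot x = y\).

\begin{definition}
  \label{def:toast}
  Let \(\C^{d} \acts X\) be a free Borel action.  Suppose that for each \(n \ge 0\) we are given a
  Borel set \(\cC_{n} \subseteq X\) and a Borel map \(\lambda_{n}\) from \(\cC_{n}\) to the compact
  subsets of \(\C^{d}\).  Call \(R_{n}(c) = \lambda_{n}(c) \cdot c\) the \emph{region} of
  \emph{level} \(n\) with \emph{center} \(c \in \cC_{n}\) and \emph{shape} \(\lambda_{n}(c)\).  These
  data form a \emph{polynomially convex Borel toast} if the following hold.
  \begin{enumerate}[label=(T\arabic*)]
  \item\label{T1} Regions of the same level with distinct centers are disjoint, and all shapes
    contain a fixed neighborhood \(U\) of the origin.
  \item\label{T2} Each region of level \(n\) lies in a region of level \(n+1\).  We call the former a
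    \emph{child} of the latter.
  \item\label{T3} For each \(x \in X\) and each compact \(K \subseteq \C^{d}\), some region contains
    \(K \cdot x\).
  \item\label{T4} There are countably many shapes, and \(\rho\) takes countably many values on pairs
    of centers.
  \item\label{T5} For each region \(R_{n}(c)\), the set of those \(z\) for which \(z \cdot c\) lies
    in a child of \(R_{n}(c)\) is polynomially convex.
  \end{enumerate}
\end{definition}

Every polynomially convex Borel toast in the sense of~\cite[Defs.~3.1 and~3.2]{ds} satisfies these
conditions.  All of them except~\ref{T3} are among the requirements there.  In place of~\ref{T3}, it
is required that the regions cover \(X\) and that any two regions in one orbit lie in the interior of
a third.  The set \(K \cdot x\) is then covered by finitely many interiors of regions, so it lies in
a single region.

Fix a toast, with \(X \ne \varnothing\), and a Borel injection \(\alpha : X \to 2^{\N}\).  By
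recursion on \(n\), define the \emph{type} of \(R_{n}(c)\) to consist of
\begin{enumerate}[label=(\alph*)]
\item\label{type-shape} the level \(n\) and the shape \(\lambda_{n}(c)\);
\item\label{type-children} the set of pairs \((\rho(c,c'), t)\), where \(R_{n-1}(c')\) is a child of
  \(R_{n}(c)\) and \(t\) is its type;
\item\label{type-labels} the set of triples \((m, \rho(c,c'), \alpha(c')|_{n})\), where \(m \le n\)
  and \(c' \in \cC_{m} \cap R_{n}(c)\).
\end{enumerate}
By~\ref{T1}, distinct centers \(c, c'\) of the same level in one orbit satisfy
\(\rho(c,c') \notin U\), so the sets in~\ref{type-children} and~\ref{type-labels} are finite.
By~\ref{T4} and induction on \(n\), only countably many types occur, and the centers of the regions
of any given type form a Borel set.

Number the types that occur by \(s = 1, 2, \ldots\) so that \emph{each type comes after the types of
  its children}.  To do this, go through any list of the types, and before each one insert its
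finitely many descendants that have not yet appeared, in order of increasing level.  We identify a
type with its number, and write \(K_{s}\) for the shape of type \(s\).

Let \(X_{n}\) be the union of the regions of level \(n\).  These sets increase to \(X\).  For a point
\(x \in R_{n}(c)\), let \(s_{n}(x)\) be the type of \(R_{n}(c)\), and let \(a_{n}(x) = \rho(c,x)\) be
the position of \(x\) in it.  The set \(X_{n}\) and the maps \(s_{n}, a_{n}\) are Borel by the
Lusin--Souslin theorem~\cite[15.2]{kechris}, because \((z,c) \mapsto z \cdot c\) is injective on
\(\{(z,c) : c \in \cC_{n},\ z \in \lambda_{n}(c)\}\).  Our numbering gives
\(s_{n}(x) < s_{n+1}(x)\).  Moreover, given \(x\) and a compact set \(K\), conditions~\ref{T2}
and~\ref{T3} show that for all large \(n\),
\begin{equation}
  \label{eq:shift}
  s_{n}(w \cdot x) = s_{n}(x) \quad \text{and} \quad a_{n}(w \cdot x) = a_{n}(x) + w
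  \qquad (w \in K).
\end{equation}

\begin{lemma}
  \label{lem:types}
  If \(s_{n}(x) = s_{n}(y)\) for all large \(n\) and \(a_{n}(x) - a_{n}(y) \to 0\), then \(x = y\).
\end{lemma}

\begin{proof}
  By~\eqref{eq:shift}, the hypotheses persist when \(x\) and \(y\) are translated by the same vector.
  We may therefore assume that \(x \in \cC_{m}\) for some \(m\).  Put
  \(w_{n} = a_{n}(x) - a_{n}(y)\).  For large \(n\), the triple \((m, a_{n}(x), \alpha(x)|_{n})\)
  occurs in the type \(s_{n}(x) = s_{n}(y)\), which means that
  \[w_{n} \cdot y \in \cC_{m} \quad \text{and} \quad \alpha(w_{n} \cdot y)|_{n} = \alpha(x)|_{n}.\]
  For large \(n\) and \(k\) we have \(w_{n} - w_{k} \in U\), and hence \(w_{n} = w_{k}\)
  by~\ref{T1}.  Thus \(w_{n} = 0\) for all large \(n\), and \(\alpha(y) = \alpha(x)\).
\end{proof}

\section{Separating Borel Entire Functions}
\label{sec:separating}

We use the following classical result; see~\cite[Thm.~2.7.7]{hormander}.

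\begin{theorem}[Oka--Weil]
  \label{thm:oka-weil}
  A function holomorphic near a polynomially convex compact set \(K \subseteq \C^{d}\) is a uniform
  limit on \(K\) of polynomials.
\end{theorem}

\begin{theorem}
  \label{thm:main}
  If a free Borel action \(\C^{d} \acts X\) has a polynomially convex Borel toast, then it has a
  separating Borel entire function.
\end{theorem}

\begin{proof}
  \textbf{Step 1: One polynomial for each type.}  We choose integers \(1 = N_{0} < N_{1} < \cdots\)
  and polynomials
  \begin{equation}
    \label{eq:mark}
    p_{s}(z) = q_{s}(z) + \frac{z_{1}^{N_{s}} + \cdots + z_{d}^{N_{s}}}{N_{s}!},
    \qquad \deg q_{s} < N_{s} - 1,
  \end{equation}
  such that for every pair \((b,t)\) in part~\ref{type-children} of the type \(s\),
  \begin{equation}
    \label{eq:approx}
    \max_{z \in K_{t}} \abs{p_{s}(b + z) - p_{t}(z)} < \frac{2^{-s}}{N_{s-1}!}.
  \end{equation}
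  Suppose that this has been done for all types less than \(s\), which include the types of the
  children of \(s\).  The finitely many compact sets \(b + K_{t}\) are disjoint, and their union is
  polynomially convex by~\ref{T5}.  Apply Theorem~\ref{thm:oka-weil} to the function that equals
  \(p_{t}(z - b)\) near \(b + K_{t}\).  This gives a polynomial \(q_{s}\) that
  satisfies~\eqref{eq:approx} in place of \(p_{s}\).  (If there are no children, take \(q_{s} = 0\).)
  Since \(z_{j}^{N}/N! \to 0\) locally uniformly, every sufficiently large \(N_{s}\) now works.

  \textbf{Step 2: The limit.}  Define Borel functions \(F_{n} : X_{n} \to \C\) by
  \(F_{n}(x) = p_{s_{n}(x)}(a_{n}(x))\).  For \(x \in X_{n}\), inequality~\eqref{eq:approx} gives
  \(\abs{F_{n+1}(x) - F_{n}(x)} < 2^{-t}/N_{t-1}!\), where \(t = s_{n+1}(x)\).  As the sequence
  \((s_{n}(x))_{n}\) is strictly increasing, the Borel function \(F = \lim_{n} F_{n}\) is defined on
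  all of \(X\), and
  \[\abs{F(x) - F_{n}(x)} \le \sum_{t > s} \frac{2^{-t}}{N_{t-1}!} \le \frac{2^{-s}}{N_{s}!}
    \qquad \text{whenever } x \in X_{n} \text{ and } s < s_{n+1}(x).\]
  Fix \(x \in X\) and a compact set \(K\).  By~\eqref{eq:shift}, for all large \(n\) we get
  \begin{equation}
    \label{eq:tail}
    \abs{F_{x}(w) - p_{s_{n}(x)}(a_{n}(x) + w)} \le \frac{2^{-s}}{N_{s}!}
    \qquad (w \in K,\ s < s_{n+1}(x)).
  \end{equation}
  Taking \(s = s_{n}(x)\), we see that \(F_{x}\) is a locally uniform limit of polynomials.  So \(F\)
  is a Borel entire function.

  \textbf{Step 3: Recovering \(x\) from \(F_{x}\).}  Write \(\partial_{j}\) for
  \(\partial/\partial z_{j}\).  Given a large \(s\), let \(n\) be the index with
  \(s_{n}(x) \le s < s_{n+1}(x)\).  Applying Cauchy's estimates to~\eqref{eq:tail}, with \(K\) the
  closed unit polydisc, we obtain
  \[\abs{\partial_{j}^{k} F_{x}(0) - \partial_{j}^{k} p_{s_{n}(x)}(a_{n}(x))} \le 2^{-s}
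    \qquad (k \le N_{s},\ 1 \le j \le d).\]
  By~\eqref{eq:mark}, we have \(\partial_{j}^{N_{s}} p_{t} = 0\) for \(t < s\), while
  \(\partial_{j}^{N_{s}} p_{s} = 1\) and \(\partial_{j}^{N_{s}-1} p_{s} = z_{j}\).  Hence, for all
  large \(s\) and all \(j\):
  \begin{enumerate}[label=(\roman*)]
  \item\label{absent} if \(s\) is not a term of the sequence \((s_{n}(x))_{n}\), then
    \(\abs{\partial_{j}^{N_{s}} F_{x}(0)} \le 2^{-s}\);
  \item\label{present} if \(s = s_{n}(x)\), then
    \(\abs{\partial_{j}^{N_{s}} F_{x}(0) - 1} \le 2^{-s}\) and
    \(\abs{\partial_{j}^{N_{s}-1} F_{x}(0) - a_{n}(x)_{j}} \le 2^{-s}\).
  \end{enumerate}

  Now suppose that \(F_{x} = F_{y}\).  Let \(n\) be large and put \(s = s_{n}(x)\).
  Comparing~\ref{present} for \(x\) with~\ref{absent} for \(y\) shows that \(s = s_{m}(y)\) for some
  \(m\), and \(m = n\) because a type records its level.  Then~\ref{present}, applied to both points,
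  gives \(\abs{a_{n}(x)_{j} - a_{n}(y)_{j}} \le 2^{1-s}\) for all \(j\).  By Lemma~\ref{lem:types},
  \(x = y\).
\end{proof}

\section{Toasts for Measure-Preserving Actions}
\label{sec:pmp}

The next theorem is due to Gl\"ucksam and Weiss~\cite{gw} and was put into the language of toasts
in~\cite[Thm.~3.3]{ds}.  We include a proof to make the corollary self-contained.  It follows their
scheme of Rokhlin towers, corridors, and the Borel--Cantelli lemma.  The shortcut is to discard
misaligned cubes instead of cutting them up, so that only subsets of product sets need to be
considered.

Identify \(\C^{d}\) with \(\R^{2d}\) and put \(Q_{r} = [-r,r]^{2d}\).  We need two standard facts
about a free Borel action \(\R^{2d} \acts X\) that preserves a probability measure \(\mu\).
\begin{enumerate}[label=(\Alph*)]
\item\label{rokhlin} \emph{Rokhlin's lemma} (\cite{lind}, \cite[Thm.~6.1]{slutsky2017}).  For each
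  half-open cube \(Q\) and each \(\epsilon > 0\), there is a Borel set \(B\) such that the sets
  \(Q \cdot b\), \(b \in B\), are disjoint and \(\mu(Q \cdot B) > 1 - \epsilon\).  By invariance,
  \(\mu(A \cdot B)\) is proportional to the volume of a Borel set \(A \subseteq Q\).
\item\label{grid} \emph{Rational grids} (\cite[Sec.~2]{slutsky2019}).  There is a Borel set
  \(G \subseteq X\) that meets each orbit in exactly one \(\Q^{2d}\)-orbit.  The points of any Borel
  set that is discrete in each orbit can be moved into \(G\), in a Borel way, by vectors of length
  less than \(1\).
\end{enumerate}

\begin{theorem}[Gl\"ucksam--Weiss]
  \label{thm:gw}
  A free Borel action \(\C^{d} \acts X\) that preserves a probability measure has a polynomially
  convex Borel toast on some invariant Borel set of full measure.
\end{theorem}

\begin{proof}
  For each \(n\), apply~\ref{rokhlin} with \(Q = [-2, 4^{n} + 2)^{2d}\) and \(\epsilon = 2^{-n}\).
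  Move the base of the tower into \(G\) by~\ref{grid}, and call the resulting set \(B_{n}\).  The
  \emph{\(n\)-blocks} are the disjoint cubes \([0, 4^{n}]^{2d} \cdot b\), \(b \in B_{n}\).  The
  \emph{\(n\)-cells} of such a block are the disjoint cubes
  \[\bigl(2^{n} v + [0, 2^{n} - 1]^{2d}\bigr) \cdot b, \qquad v \in \{0, \ldots, 2^{n} - 1\}^{2d}.\]
  For \(r \in \N\), consider the condition
  \begin{equation}
    \label{eq:deep}
    Q_{r} \cdot x \text{ lies in an \(n\)-cell, and } Q_{r2^{n}} \cdot x
    \text{ lies in an \(n\)-block.}
  \end{equation}
  It holds if \(x\) is in the original tower and each coordinate of its position there belongs to
  \([r2^{n} + 1, 4^{n} - r2^{n} - 1]\) and is at distance at least \(r + 2\) from \(2^{n}\Z\).  For
  fixed \(r\), it therefore fails with probability \(O(2^{-n})\).  By the Borel--Cantelli lemma,
  almost every \(x\) satisfies~\eqref{eq:deep} for each \(r\) and all \(n \ge n(x,r)\).  The set of
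  such \(x\) is Borel and invariant, and we replace \(X\) by it.

  Declare the regions of level \(n\) to be those intersections \(\bigcap_{k \ge n} S_{k}\) that
  contain a cube \(Q_{1} \cdot x\) and in which, for every \(k \ge n\), the set \(S_{k}\) is a
  \(k\)-cell and \(S_{k+1}\) lies in a \(k\)-block.  By~\eqref{eq:deep}, \(S_{n} \subseteq S_{k}\)
  for all large \(k\), so a region is a finite intersection of cells.  It is thus a box with vertices
  in \(G\), and we take its midpoint as its center.  This gives~\ref{T4}.  The position of a point in
  its \(k\)-cell and in its \(k\)-block is a Borel function of the point, so the sets \(\cC_{n}\) and
  the maps \(\lambda_{n}\) are Borel.

  Condition~\ref{T1} holds because cells of the same level are disjoint, and~\ref{T2} follows by
  omitting \(S_{n}\) from the intersection.  For~\ref{T3}, take \(r \ge 2\) with
  \(K \subseteq Q_{r}\), put \(n = n(x,r)\), and for \(k \ge n\) let \(S_{k}\) be the \(k\)-cell
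  containing \(Q_{r} \cdot x\).  Then \(S_{k+1} \subseteq Q_{r2^{k}} \cdot x\) lies in a \(k\)-block,
  so \(\bigcap_{k \ge n} S_{k}\) is a region containing \(K \cdot x\).

  It remains to check~\ref{T5} for a region \(R\) of level \(n+1\) that has children.  Such a region
  lies in a single \(n\)-block, and each child has the form \(R \cap S\) for an \(n\)-cell \(S\) of
  that block.  In coordinates, the union \(L\) of all these sets \(R \cap S\) is a product of \(2d\)
  finite unions of compact intervals.  It is thus a product of \(d\) planar compact sets with
  connected complements, and is polynomially convex by Runge's theorem.  The union \(L'\) of the
  children is closed and open in \(L\), so Theorem~\ref{thm:oka-weil} provides a polynomial close to
  \(0\) on \(L'\) and close to \(1\) on \(L \setminus L'\).  Hence \(L'\) is polynomially convex as
  well.
\end{proof}

Applying Theorem~\ref{thm:main} on the invariant set given by Theorem~\ref{thm:gw} yields the
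measurable version.

\begin{corollary}
  \label{cor:main}
  A separating measurable entire function exists for each free measure-preserving action of
  \(\C^{d}\) on a standard probability space.
\end{corollary}

\begin{remark}
  The construction in~\cite{ds} also prescribes the critical points of \(F\), which ours does not.
  We do not address the question raised there of whether every free Borel action of \(\C^{d}\) has a
  polynomially convex Borel toast.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ds}
B.~Duckworth and K.~Slutsky, \emph{Separating orbits by entire functions}, arXiv:2604.05169 (2026).

\bibitem{forstneric}
F.~Forstneri\v{c}, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math.
\textbf{191} (2003), 143--189.

\bibitem{gw}
A.~Gl\"ucksam and B.~Weiss, \emph{Measurable entire functions II}, arXiv:2507.13182 (2025).

\bibitem{hormander}
L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed.,
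North-Holland, 1990.

\bibitem{kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer,
1995.

\bibitem{lind}
D.~A.~Lind, \emph{Locally compact measure preserving flows}, Advances in Math. \textbf{15} (1975),
175--193.

\bibitem{maclane}
G.~R.~MacLane, \emph{Sequences of derivatives and normal families}, J. Analyse Math. \textbf{2}
(1952), 72--87.

\bibitem{slutsky2017}
K.~Slutsky, \emph{Lebesgue orbit equivalence of multidimensional Borel flows}, Ergodic Theory Dynam.
Systems \textbf{37} (2017), 1966--1996; arXiv:1504.00958.

\bibitem{slutsky2019}
K.~Slutsky, \emph{On time change equivalence of Borel flows}, Fund. Math. \textbf{247} (2019), 1--24.

\bibitem{ssw}
K.~Slutsky, M.~Sodin, and A.~Wennman, \emph{Equivariant Borel liftings in complex analysis and PDE},
arXiv:2507.12058 (2025).

\bibitem{weiss}
B.~Weiss, \emph{Measurable entire functions}, Ann. Numer. Math. \textbf{4} (1997), 599--605.

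\end{thebibliography}

\end{document}
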